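\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\Proof}{\noindent\underline{Proof}:\\}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Antisymmetry of the Jensen relation for self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a continuous, concave and strictly increasing function on $\mathbb{R}$ or on $[0,\infty)$. We show that two bounded self-adjoint operators $X,Y$ with spectra in the domain of $f$ are equal whenever
\[
\langle f(X)\xi,\xi\rangle\le f(\langle Y\xi,\xi\rangle)\quad\text{and}\quad\langle f(Y)\xi,\xi\rangle\le f(\langle X\xi,\xi\rangle)
\]
for all unit vectors $\xi$. This answers a question of Bourin and Hayashi. For $C^2$-functions we obtain a dimension-free stability estimate with the optimal exponent $1/4$. The method also yields a criterion for self-adjointness that is stronger than the one conjectured by Fong and Tsui.
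\end{abstract}

\section{Introduction}

Let $f$ be a continuous, concave and strictly increasing function on an interval $J\subset\mathbb{R}$. For self-adjoint $X,Y\in\mathcal{B}(H)$ with spectra in $J$, we write $X\preceq_f Y$ if
\[
\langle f(X)\xi,\xi\rangle\le f(\langle Y\xi,\xi\rangle)\quad\text{for every unit vector }\xi\in H,
\]
and we call $\preceq_f$ the \textit{Jensen relation}. By Jensen's inequality, it holds whenever $X\le Y$ or $f(X)\le f(Y)$. In 2009, following a suggestion of Bourin, Hayashi asked whether this relation is antisymmetric, and he proved that it is if $H$ is finite-dimensional \cite{Ha1}. In infinite dimensions he solved a modified problem for $C^2$-functions, in which $Y$ is enclosed between two expressions in $X$ \cite[Theorem 3.1]{Ha1}, and later the original problem for $f(s)=\sqrt{s}$ and invertible operators \cite{Ha2}. The case $f(s)=-1/s$ already occurs in Ando's work on paranormal operators \cite{An}, see Example \ref{ExAndo}. As far as we know, the general question has remained open. Our main result, Theorem \ref{ThmMain}, answers it and allows two different functions.

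\begin{Theorem*}
Let $J$ be an interval without a largest element, and let $f,g:J\to\mathbb{R}$ be continuous, concave and strictly increasing. If $X\preceq_fY$ and $Y\preceq_gX$, then $X=Y$.
\end{Theorem*}

No differentiability is assumed, and the spectra may contain the left endpoint of $J$ even if the slope is infinite there. Scalars show that strict monotonicity is necessary.

The plan of the proof comes from Scherer's theorem on hyperrigidity for planar convex sets \cite{Sc}, which builds on work of Brown \cite{Br}. There a convex curve is cut into nearly flat arcs, an affine function adapted to each arc controls one spectral block, and the block estimates are added up with \cite[Corollary 1.2]{Br}. Spectral partitions also appear in Hayashi's treatment of the modified problem. The obstacle in our situation is that one hypothesis gives information on the spectral blocks of $X$ and the other on those of $Y$. To get past it, we pass to Cayley transforms, where the two hypotheses form an almost closed increasing loop of unitaries. In Section \ref{Section2} we show that such a loop is either large or almost constant. In Section \ref{Section3.1} we exclude the first alternative by moving the supporting line into the spectrum from outside. Section \ref{Section3.2} bounds the resulting errors by the turning of the graphs of $f$ and $g$, and Section \ref{Section3.3} completes the proof.

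Section \ref{Section4} contains two further applications. The first is Theorem \ref{ThmStable}: if $f$ is $C^2$ and the two inequalities hold up to an error $\epsilon$, then $\|X-Y\|=O(\epsilon^{1/4})$ independently of the dimension. The exponent is optimal already for matrices. The second is Theorem \ref{ThmFT}.

\begin{Theorem*}
Let $T\in\mathcal{B}(H)$ and $p,q\in(0,\infty)$. If
\[
\langle|T|^p\xi,\xi\rangle^{1/p}\le\langle|\operatorname{Re}T|^q\xi,\xi\rangle^{1/q}
\]
for every unit vector $\xi$, then $T$ is self-adjoint.
\end{Theorem*}

The hypothesis becomes weaker as $p$ decreases and as $q$ increases. The case $p=q=2$ is due to Fong and Istr\u{a}\c{t}escu \cite{FI}, and the case $p=q=1$ was conjectured by Fong and Tsui \cite{FT}. We believe that a proof of the latter case has been announced recently. We have not been able to consult it, and we claim no priority for that case.

The proof of the main theorem depends on monotonicity. For a general concave $f$, we do not know whether the two inequalities in the abstract force $f(X)=f(Y)$.

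\section{Preliminaries}
\label{Section2}

All operators are bounded, and $E_X$ denotes the spectral measure of a self-adjoint operator $X$. We use \cite[Corollary 1.2]{Br}, see also \cite[Lemma 3.1]{Sc}, in the following form.

\begin{Lemma}
\label{LemSum}
Let $D\in\mathcal{B}(H)$ and let $E_1,\dots,E_n$ be mutually orthogonal projections with sum $E$. Then
\[
\|DE\|^2\le\sum_{j=1}^n\|DE_j\|^2.
\]
\end{Lemma}

\Proof
Take norms in $DED^*=\sum_jDE_jD^*$. \done

Let $f:J\to\mathbb{R}$ be continuous, concave and strictly increasing. At an interior point $\lambda$ of $J$, the slopes of the supporting lines form the compact interval
\[
\partial f(\lambda)=[f'_+(\lambda),f'_-(\lambda)]\subset(0,\infty).
\]
The turning of the graph is recorded by the positive measure $\mu_f=-f''$ on the interior of $J$, which satisfies $\mu_f([v,w])=f'_-(v)-f'_+(w)$. For $c\in\partial f(\lambda)$ we put
\[
f_{\lambda,c}(s)=\lambda+\frac{f(s)-f(\lambda)}{c}.
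\]

\begin{Lemma}
\label{LemSupp}
We have $f_{\lambda,c}(\lambda)=\lambda$ and $f_{\lambda,c}(s)\le s$ for $s\in J$. If $X\preceq_fY$, then $f_{\lambda,c}(X)\le Y$.
\end{Lemma}

\Proof
The inequality $f_{\lambda,c}(s)\le s$ restates $f(s)\le f(\lambda)+c(s-\lambda)$. Taking $s=\langle Y\xi,\xi\rangle$ for a unit vector $\xi$, we get
\[
\langle f_{\lambda,c}(X)\xi,\xi\rangle\le f_{\lambda,c}(\langle Y\xi,\xi\rangle)\le\langle Y\xi,\xi\rangle.
\]
\done

\begin{Example}
\label{ExAndo}
Let $f(s)=-1/s$ on $(0,\infty)$ and let $T$ be invertible. Then $TT^*\preceq_fT^*T$ means that $\|T^{-1}\xi\|\|T\xi\|\ge1$ for all unit vectors $\xi$, that is, $T$ is paranormal. Here antisymmetry gives the invertible case of Ando's theorem \cite{An}: if $T$ and $T^*$ are paranormal, then $T$ is normal.
\end{Example}

For $\lambda\in\mathbb{R}$ and $\delta>0$, we magnify the interval of radius $\delta$ around $\lambda$ by the Cayley transform
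\[
u(s)=u_{\lambda,\delta}(s)=\frac{s-\lambda-i\delta}{s-\lambda+i\delta}=1-\frac{2i\delta}{s-\lambda+i\delta}.
\]
For self-adjoint $S$ and $T$, the operators $u(S)$ and $u(T)$ are unitary, and
\begin{equation}
\label{EqRes}
u(S)-u(T)=2i\delta\,(T-\lambda+i\delta)^{-1}(S-T)(S-\lambda+i\delta)^{-1}.
\end{equation}
The next lemma rests on the classical fact that increasing paths of self-adjoint operators have positively rotating Cayley transforms.

\begin{Lemma}
\label{LemLoop}
Let $S_0\le S_1$ and $T_0\le T_1$ be self-adjoint operators such that
\[
\|u(S_1)-u(T_0)\|\le\eta\quad\text{and}\quad\|u(T_1)-u(S_0)\|\le\eta.
\]
Put $S_\tau=(1-\tau)S_0+\tau S_1$, $T_\tau=(1-\tau)T_0+\tau T_1$ and
\[
\rho=\max_{0\le\tau\le1}\max\{\|u(S_\tau)-u(S_0)\|,\ \|u(T_\tau)-u(S_0)\|\}.
\]
If $\rho\le1$, then $\rho\le8\eta$.
\end{Lemma}

\Proof
If $W$ is unitary and $\|W-1\|\le1$, then $\|(1+W)^{-1}\|\le1$, and
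\[
h(W)=i(1-W)(1+W)^{-1}=2i(1+W)^{-1}-i
\]
is self-adjoint. For two such unitaries $W,\tilde W$, the two formulas for $h$ give
\begin{equation}
\label{EqChart}
\|W-1\|\le2\|h(W)\|,\qquad\|h(W)-h(\tilde W)\|\le2\|W-\tilde W\|.
\end{equation}
Since $\rho\le1$, we may define
\[
A_\tau=h(u(S_0)^*u(S_\tau)),\qquad B_\tau=h(u(S_0)^*u(T_\tau)).
\]
We claim that both paths are increasing. Write $W_\tau=u(S_0)^*u(S_\tau)$, $P=S_1-S_0$ and $R=(S_\tau-\lambda+i\delta)^{-1}$. By (\ref{EqRes}), the derivative of $u(S_\tau)$ is $2i\delta RPR$. As $R=u(S_\tau)R^*$, this means that $W_\tau'=iW_\tau G$ with $G=2\delta R^*PR\ge0$. Consequently,
\[
A'_\tau=-2i(1+W_\tau)^{-1}W'_\tau(1+W_\tau)^{-1}=2(1+W_\tau^*)^{-1}G(1+W_\tau)^{-1}\ge0.
\]
The same computation applies to $B_\tau$.

By (\ref{EqChart}), we have $\|A_1-B_0\|\le2\eta$ and $\|B_1-A_0\|\le2\eta$. Hence
\[
0=A_0\le A_\tau\le A_1\le B_0+2\eta\le B_\tau+2\eta\le B_1+2\eta\le4\eta.
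\]
So $\|A_\tau\|\le4\eta$ and $\|B_\tau\|\le2\eta$, and (\ref{EqChart}) gives $\rho\le8\eta$. \done

\section{Antisymmetry of the Jensen relation}
\label{Section3}

Let $J,f,g$ be as in the main theorem, and suppose that $X\preceq_fY$ and $Y\preceq_gX$, but $X\neq Y$. We begin with some reductions.

Both relations pass to subspaces that reduce $X$ and $Y$. Every vector lies in a separable subspace of this kind, so we may assume that $H$ is separable. Among the common reducing subspaces on which $X=Y$ there is a largest one, namely their closed span. After restricting to its orthogonal complement, we have $H\ne\{0\}$ and
\begin{equation}
\label{EqPure}
\text{$X$ and $Y$ agree on no non-zero common reducing subspace.}
\end{equation}
Let $\Sigma=\sigma(X)\cup\sigma(Y)$ and $t=\max\Sigma$. Interchanging $(X,f)$ and $(Y,g)$ if necessary, we assume that $t\in\sigma(X)$. If $t$ were the left endpoint of $J$, then $X=Y=t$. Hence $t$ is an interior point of $J$.

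The relations do not change if we multiply $f$ and $g$ by positive constants or alter them to the right of $t$. We therefore arrange that $f'_-(t)=g'_-(t)=1$ and redefine both functions on $[t,\infty)$ to be affine with slope $1$. They remain concave, and $\mu_f+\mu_g$ now vanishes on $[t,\infty)$. Choose $r>0$ such that $t-2r$ is an interior point of $J$ and the measure
\[
\mu=(\mu_f+\mu_g)|_{[t-2r,\infty)}
\]
has total mass at most $1/100$. All supporting slopes of $f$ and $g$ at points of $[t-2r,\infty)$ then lie in $[1,2]$.

Our aim is to prove that $(X-Y)E_X([t-r,t])=0$, which contradicts (\ref{EqPure}). In view of Lemma \ref{LemSum}, we need a good bound for $\|(X-Y)E_X(I)\|$ when $I$ is a short interval around a point $\lambda$. The supporting lines at our disposal are parametrized by
\[
\Gamma=\{(\lambda,c,c');\ |\lambda-t|\le r,\ c\in\partial f(\lambda),\ c'\in\partial g(\lambda)\}.
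\]
This set is bounded, and it is closed because limits of supporting lines are supporting lines. It is thus a compact set that projects onto an interval with connected fibres, so it is connected. For $\gamma=(\lambda,c,c')\in\Gamma$, let $\lambda_\gamma=\lambda$ and $a_\gamma=\min\{f_{\lambda,c},g_{\lambda,c'}\}$. Lemma \ref{LemSupp} gives
\begin{equation}
\label{EqTwo}
a_\gamma(s)\le s\ \text{ for }s\in\Sigma,\qquad a_\gamma(X)\le Y,\qquad a_\gamma(Y)\le X.
\end{equation}
In particular, $a_\gamma(Y)-Y\le X-Y\le X-a_\gamma(X)$. The upper bound is small on the range of $E_X(I)$, but we have no such information on the lower bound. We therefore read (\ref{EqTwo}) as a loop. It rises from $a_\gamma(X)$ to $Y$, jumps to $a_\gamma(Y)$, rises to $X$ and jumps back to $a_\gamma(X)$. After the Cayley transform, both jumps have norm at most
\begin{equation}
\label{EqEta}
\eta_\gamma(\delta)=\max_{s\in\Sigma}|u_{\lambda_\gamma,\delta}(s)-u_{\lambda_\gamma,\delta}(a_\gamma(s))|.
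\end{equation}

\subsection{The estimate on a short interval}
\label{Section3.1}

The following lemma will be used again in Section \ref{Section4}, so we state it independently of the reductions above.

\begin{Lemma}
\label{LemLocal}
Let $X,Y\le t$ be self-adjoint, $\Sigma=\sigma(X)\cup\sigma(Y)$ and $\delta>0$. Let $\gamma\mapsto(\lambda_\gamma,a_\gamma)$ be a continuous map from a connected space $\Gamma$ to $\mathbb{R}\times C(\Sigma,\mathbb{R})$ that satisfies (\ref{EqTwo}), and define $\eta_\gamma(\delta)$ by (\ref{EqEta}). Assume that $\eta_\gamma(\delta)\le1/10$ for all $\gamma$ and that $\lambda_\gamma\ge t+4\delta$ for at least one $\gamma$. Then for every $\gamma\in\Gamma$, with $\lambda=\lambda_\gamma$ and $u=u_{\lambda,\delta}$,
\begin{enumerate}
\item[(i)] $\|u((1-\tau)a_\gamma(X)+\tau Y)-u(a_\gamma(X))\|\le8\eta_\gamma(\delta)$ for $0\le\tau\le1$,
\item[(ii)] $\|(X-Y)E_X([\lambda-\delta,\lambda+\delta])\|\le9\|Y-\lambda+i\delta\|\,\eta_\gamma(\delta)$.
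\end{enumerate}
\end{Lemma}

\Proof
Let $\rho(\gamma)$ be the number from Lemma \ref{LemLoop} for $u=u_{\lambda_\gamma,\delta}$ and
\[
S_0=a_\gamma(X),\quad S_1=Y,\quad T_0=a_\gamma(Y),\quad T_1=X.
\]
By (\ref{EqRes}), the map $S\mapsto u_{0,\delta}(S)$ is Lipschitz on the self-adjoint operators, so $\rho$ is continuous on $\Gamma$. By Lemma \ref{LemLoop}, it takes no value in $(4/5,1]$.

All the operators $S_\tau$ and $T_\tau$ are bounded above by $t$. If $\lambda_\gamma\ge t+4\delta$, their Cayley transforms are therefore within $1/2$ of the identity, and $\rho(\gamma)\le1$. Since $\Gamma$ is connected, $\rho\le1$ on all of $\Gamma$. Lemma \ref{LemLoop} now gives $\rho(\gamma)\le8\eta_\gamma(\delta)$, which contains (i).

Taking $\tau=1$ in (i) and using (\ref{EqEta}), we find $\|u(X)-u(Y)\|\le9\eta_\gamma(\delta)$. By (\ref{EqRes}),
\[
X-Y=\frac{1}{2i\delta}(Y-\lambda+i\delta)(u(X)-u(Y))(X-\lambda+i\delta).
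\]
The last factor has norm at most $2\delta$ on the range of $E_X([\lambda-\delta,\lambda+\delta])$, and (ii) follows. \done

\subsection{The bound for $\eta_\gamma(\delta)$}
\label{Section3.2}

We return to the setting fixed at the beginning of this section and define
\[
\omega(\lambda,\delta)=\frac{6\delta}{r}+4\int\frac{\delta}{|v-\lambda+i\delta|}\,d\mu(v).
\]

\begin{Lemma}
\label{LemEta}
For all $\gamma\in\Gamma$ and $\delta>0$, we have $\eta_\gamma(\delta)\le\omega(\lambda_\gamma,\delta)$. In particular, Lemma \ref{LemLocal} applies whenever $\delta\le r/100$.
\end{Lemma}

\Proof
Let $\gamma=(\lambda,c,c')$, $s\in\Sigma$, $a=a_\gamma(s)$ and $d=|s-\lambda|$. We treat the case $a=f_{\lambda,c}(s)$, since the argument for $g$ is identical.

If $s\le\lambda$, then $a\le s\le\lambda$. If $s>\lambda$, then $f(s)-f(\lambda)\ge d$ and $c\le2$. In both cases $|a-\lambda|\ge d/2$. For $d>r$, this gives
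\[
|u(s)-u(a)|\le|u(s)-1|+|u(a)-1|\le\frac{2\delta}{r}+\frac{4\delta}{r}.
\]
For $d=0$ we have $a=s$. For $0<d\le r$, both $c$ and the slope of the secant of $f$ between $s$ and $\lambda$ belong to $[f'_+(\lambda+d),f'_-(\lambda-d)]$. As $c\ge1$, it follows that $|s-a|\le d\,\mu([\lambda-d,\lambda+d])$. The scalar case of (\ref{EqRes}) yields
\[
|u(s)-u(a)|\le\frac{4\delta d}{d^2+\delta^2}\,\mu([\lambda-d,\lambda+d])\le4\int_{[\lambda-d,\lambda+d]}\frac{\delta}{|v-\lambda+i\delta|}\,d\mu(v).
\]
This proves the first assertion. If $\delta\le r/100$, then $\omega(\lambda,\delta)\le6/100+4/100$, and the point $\gamma=(t+r,1,1)$ satisfies $\lambda_\gamma\ge t+4\delta$. \done

Away from the corners of the two graphs, these errors are small enough to be added up.

\begin{Lemma}
\label{LemSquare}
Let $F\subset[t-r,t]$ be a compact set that contains no atom of $\mu$. For $n\in\mathbb{N}$, put $\delta=r/n$, $\lambda_j=t-j\delta$ and $I_j=(\lambda_j-\delta,\lambda_j]$, and let $M_n$ be the set of those $j\in\{0,\dots,n\}$ for which $I_j$ meets $F$. Then
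\[
\lim_{n\to\infty}\sum_{j\in M_n}\omega(\lambda_j,\delta)^2=0.
\]
\end{Lemma}

\Proof
The squares of the terms $6\delta/r$ add up to at most $36(n+1)/n^2$. With $k_j(v)=\delta/|v-\lambda_j+i\delta|$, it remains to show that
\[
\iint K_n(v,w)\,d\mu(v)\,d\mu(w)\to0,\qquad\text{where }K_n(v,w)=\sum_{j\in M_n}k_j(v)k_j(w).
\]
Comparison with an integral gives
\begin{equation}
\label{EqFive}
\sum_{m\in\mathbb{Z}}\frac{1}{(x-m)^2+1}\le1+\pi\le5\qquad(x\in\mathbb{R}).
\end{equation}
Thus $\sum_jk_j(v)^2\le5$, and $0\le K_n\le5$ by the Cauchy--Schwarz inequality.

The set $\Delta=\{(x,x);\ x\in F\}$ is compact, and it is $\mu\otimes\mu$-null because $F$ contains no atoms. Fix $(v,w)\notin\Delta$. There is a $d>0$ such that $\max\{|v-x|,|w-x|\}\ge2d$ for all $x\in F$. Once $\delta<d$, every $\lambda_j$ with $j\in M_n$ has distance at least $d$ from $v$ or from $w$. Moreover,
\[
\sum_{j:\,|\lambda_j-v|\ge d}k_j(v)^2\le2\sum_{m=0}^\infty\Big(\frac d\delta+m\Big)^{-2}\to0,
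\]
and the same holds for $w$. By the Cauchy--Schwarz inequality, $K_n(v,w)\to0$. Dominated convergence finishes the proof. \done

\subsection{Main Theorem}
\label{Section3.3}

The atoms of $\mu$ may be dense in $[t-r,t]$, so single points need their own argument, as they do in \cite{Sc}. We use the orthogonality relation between eigenvectors for different coupling constants, a familiar device in perturbation theory.

\begin{Lemma}
\label{LemPoint}
In the setting fixed at the beginning of this section, $(X-Y)E_X(\{\lambda\})=0$ for every $\lambda\in[t-r,t]$.
\end{Lemma}

\Proof
Choose $\gamma\in\Gamma$ with $\lambda_\gamma=\lambda$. Put $P=Y-a_\gamma(X)\ge0$ and $S_\tau=a_\gamma(X)+\tau P$ for $\tau\in[0,1]$, and let $N_\tau$ be the projection onto $\ker(S_\tau-\lambda)$. As $\delta\to0$, the unitaries $u_{\lambda,\delta}(S_\tau)$ converge strongly to $1-2N_\tau$. Lemma \ref{LemLocal}(i) and Lemma \ref{LemEta} therefore imply
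\begin{equation}
\label{EqKer}
\|N_\tau-N_0\|\le2/5.
\end{equation}
For $\tau\ne\tau'$, we have
\[
(\tau-\tau')N_{\tau'}PN_\tau=N_{\tau'}(S_\tau-S_{\tau'})N_\tau=0,
\]
so the ranges of the operators $P^{1/2}N_\tau$ are mutually orthogonal. Since $H$ is separable, $PN_\tau=0$ for some $\tau$. For this $\tau$ we get $(S_0-\lambda)N_\tau=0$, that is, $N_\tau\le N_0$. By (\ref{EqKer}), the two projections are equal, and hence $PN_0=0$.

Now let $X\xi=\lambda\xi$. Since $a_\gamma(\lambda)=\lambda$, we have $S_0\xi=\lambda\xi$. Thus $P\xi=0$ and $Y\xi=S_0\xi+P\xi=\lambda\xi$. \done

\begin{Theorem}
\label{ThmMain}
Let $J$ be an interval without a largest element, and let $f,g:J\to\mathbb{R}$ be continuous, concave and strictly increasing. Let $X,Y\in\mathcal{B}(H)$ be self-adjoint with spectra in $J$. If $X\preceq_fY$ and $Y\preceq_gX$, then $X=Y$.
\end{Theorem}

\Proof
Suppose that $X\ne Y$, and make the reductions from the beginning of this section. Let $Z$ be the countable set of atoms of $\mu$, and let $F\subset[t-r,t]\setminus Z$ be compact. We use the notation of Lemma \ref{LemSquare} with $n\ge100$ and put $L=\|Y-t\|+2r$. Lemma \ref{LemSum}, Lemma \ref{LemLocal}(ii) and Lemma \ref{LemEta} give
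\[
\|(X-Y)E_X(F)\|^2\le\sum_{j\in M_n}\|(X-Y)E_X(F\cap I_j)\|^2\le81L^2\sum_{j\in M_n}\omega(\lambda_j,\delta)^2.
\]
By Lemma \ref{LemSquare}, $(X-Y)E_X(F)=0$. The scalar spectral measures of $X$ are inner regular, so $(X-Y)E_X([t-r,t]\setminus Z)=0$. Applying Lemma \ref{LemPoint} to the points of $Z\cap[t-r,t]$, we arrive at
\[
(X-Y)E_X([t-r,t])=0.
\]
The range of $E_X([t-r,t])$ is non-zero because $t\in\sigma(X)$. The operator $Y$ agrees with $X$ on this subspace, so it leaves it invariant and is reduced by it. This contradicts (\ref{EqPure}). \done

\section{Two further applications}
\label{Section4}

\subsection{Stability}

For smooth $f$, Lemma \ref{LemLocal} can be applied to the whole spectrum at once, and it tolerates errors in the hypotheses.

\begin{Theorem}
\label{ThmStable}
Let $f\in C^2([\alpha,\beta])$ be concave with $f'>0$. There is a constant $C$, depending only on $f$, with the following property. If $\epsilon>0$ and $X,Y$ are self-adjoint operators with spectra in $[\alpha,\beta]$ such that
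\begin{equation}
\label{EqAlmost}
\langle f(X)\xi,\xi\rangle\le f(\langle Y\xi,\xi\rangle)+\epsilon,\qquad\langle f(Y)\xi,\xi\rangle\le f(\langle X\xi,\xi\rangle)+\epsilon
\end{equation}
for all unit vectors $\xi$, then $\|X-Y\|\le C\epsilon^{1/4}$. If $f$ is not affine, this fails for every exponent larger than $1/4$, even for matrices.
\end{Theorem}

\Proof
Extend $f$ affinely to the right with slope $f'(\beta)$. Put $\delta=\sqrt\epsilon$, and for $\lambda\in\Gamma=[\alpha,\beta+1]$ define
\[
b_\lambda=f_{\lambda,f'(\lambda)},\qquad a_\lambda=b_\lambda-\frac{\epsilon}{f'(\lambda)}.
\]
As in Lemma \ref{LemSupp}, the functions $a_\lambda$ satisfy (\ref{EqTwo}). The derivative $f'$ is Lipschitz and lies between two positive constants. Hence there is a $C_1$, depending only on $f$, such that for $s\in[\alpha,\beta]$
\[
|s-b_\lambda(s)|\le C_1(s-\lambda)^2,\qquad|s-\lambda|\le C_1|b_\lambda(s)-\lambda|,\qquad|a_\lambda(s)-b_\lambda(s)|\le C_1\delta^2.
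\]
By (\ref{EqRes}), $\eta_\lambda(\delta)\le(2C_1^2+2C_1)\delta$. So Lemma \ref{LemLocal} applies with $t=\beta$ as soon as $\delta$ is below a threshold that depends only on $f$. It gives $\|(X-Y)E_X(I)\|\le C_2\delta$ for every interval $I\subset[\alpha,\beta]$ of length at most $\delta$. By Lemma \ref{LemSum},
\[
\|X-Y\|^2\le\Big(1+\frac{\beta-\alpha}{\delta}\Big)C_2^2\delta^2\le C_3\sqrt\epsilon,
\]
where $C_2$ and $C_3$ depend only on $f$. Above the threshold, the estimate follows from $\|X-Y\|\le\beta-\alpha$.

Now let $f$ be non-affine. After an affine change of variable, we may assume that $[-3,3]\subset[\alpha,\beta]$ and that $f''<0$ on $[-3,3]$. Then there is a $\kappa>0$ such that
\begin{equation}
\label{EqKappa}
f(s)\le f(\lambda)+f'(\lambda)\big(s-\lambda-\kappa(s-\lambda)^2\big)\qquad(s,\lambda\in[-3,3]).
\end{equation}
Let $\delta=1/n$, and let $X$ be the diagonal matrix with the $2n$ entries $\pm(1+k\delta)$, $1\le k\le n$. Let $v_+$ and $v_-$ be the normalized sums of the basis vectors that belong to the positive and to the negative entries. With $b=\min\{1/5,\kappa/20\}$, put
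\[
D=b\sqrt\delta\,(v_+v_-^*+v_-v_+^*),\qquad Y=X+D.
\]
Both spectra lie in $[-3,3]$, and $\|X-Y\|=b\sqrt\delta$.

Fix $\lambda\in\mathbb{R}$ and write $W_X=(X-\lambda)^2+\delta^2$ and $W_Y=(Y-\lambda)^2+\delta^2$. Both numbers $\langle W_X^{-1}v_\pm,v_\pm\rangle$ are at most $5/\delta$ by (\ref{EqFive}). One of them is at most $1$, since $\lambda$ has distance at least $1$ from all entries of one sign. From
\[
|\langle\xi,v_\pm\rangle|^2\le\langle W_X^{-1}v_\pm,v_\pm\rangle\langle W_X\xi,\xi\rangle
\]
we obtain $\pm D\le5bW_X$ and $D^2\le6b^2W_X$. Therefore $W_X\le2W_Y+2D^2\le2W_Y+\frac12W_X$, so $W_X\le4W_Y$. Altogether,
\[
X-Y\le\kappa W_X,\qquad Y-X\le\kappa W_Y.
\]
Combine the first inequality with (\ref{EqKappa}) for $\lambda=\langle Y\xi,\xi\rangle$, and the second with (\ref{EqKappa}) for $\lambda=\langle X\xi,\xi\rangle$. This gives (\ref{EqAlmost}) with $\epsilon=\kappa\delta^2\max f'$. Thus $\|X-Y\|$ is a fixed positive multiple of $\epsilon^{1/4}$, while $\epsilon\to0$ as $n\to\infty$. \done

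\subsection{A criterion for self-adjointness}

Every operator $T$ satisfies $\langle(\operatorname{Re}T)\xi,\xi\rangle^2\le\langle|T|^2\xi,\xi\rangle$ for unit vectors $\xi$. This is an inequality of Jensen type for the non-monotone function $s^2$, so Theorem \ref{ThmMain} does not apply directly. We can still work at the top of the spectrum, and for powers a real M\"obius transformation can take the place of the Cayley transform.

\begin{Theorem}
\label{ThmFT}
Let $T\in\mathcal{B}(H)$ and $p,q\in(0,\infty)$. If $\langle|T|^p\xi,\xi\rangle^{1/p}\le\langle|\operatorname{Re}T|^q\xi,\xi\rangle^{1/q}$ for every unit vector $\xi$, then $T=T^*$.
\end{Theorem}

\Proof
The right-hand side increases with $q$, so we may assume that $q\ge\max\{p,2\}$. Put $A=|T|$ and $B=\operatorname{Re}T$. For unit vectors $\xi$, we have
\begin{equation}
\label{EqAB}
|\langle B\xi,\xi\rangle|\le\|A\xi\|,\qquad\langle A^p\xi,\xi\rangle\le\langle|B|^q\xi,\xi\rangle^{p/q}.
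\end{equation}

\noindent\underline{Step 1}:\\
We show that (\ref{EqAB}) implies $A=|B|$. Suppose not. After removing the largest common reducing subspace of $A$ and $B$ on which $A=|B|$, we may assume that there is no non-zero subspace of this kind. By (\ref{EqAB}), $\|A\|=\|B\|$, and we scale this norm to be $1$.

The first inequality in (\ref{EqAB}) shows that
\[
Q_\lambda=A^2-2\lambda B+\lambda^2\ge0\qquad(\lambda\in\mathbb{R}).
\]
Let $r_0=(1+q/4)^{-1/q}$ and $r\in[r_0,1]$. The second inequality, combined with the tangent of the concave function $s^{p/q}$ at $r^q$, gives
\[
(A/r)^p\le1+\frac pq\big((|B|/r)^q-1\big).
\]
With $N=2/p$, this becomes
\[
N+1-N(A/r)^p\ge1-\frac2q\big((|B|/r)^q-1\big)\ge\frac12.
\]
Inversion reverses the order of positive invertible operators, and $w^N(N+1-Nw)\le1$ for all $w\ge0$. Therefore
\[
A^2\le r^2\big(N+1-N(A/r)^p\big)^{-1}\le h_r(|B|),\qquad h_r(s)=\frac{r^2}{1-\frac2q((s/r)^q-1)}.
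\]
We have $h_r(r)=r^2$ and $h_r'(r)=2r$, and $h_r''$ is bounded on $[0,1]$ uniformly in $r\in[r_0,1]$. So there is a constant $L$ such that $h_r(s)\le2rs-r^2+L(s-r)^2$ for these $r$ and $s$.

Let $I$ be an interval of length at most $\delta\le1$ inside $[r_0,1]$ or $[-1,-r_0]$. Choose $\lambda\in I$, and put $r=|\lambda|$ and $E=E_B(I)$. Then $\lambda BE=r|B|E$, and hence $0\le EQ_\lambda E\le L\delta^2$. Since $0\le Q_\lambda\le4$, it follows that $\|Q_\lambda E\|^2\le4L\delta^2$. As $A^2-B^2=Q_\lambda-(B-\lambda)^2$, we get
\[
\|(A^2-B^2)E_B(I)\|\le(2\sqrt L+1)\delta.
\]
The set $F=\{s;\ r_0\le|s|\le1\}$ is a disjoint union of $O(1/\delta)$ such intervals. Applying Lemma \ref{LemSum} and letting $\delta\to0$ gives $(A^2-B^2)E_B(F)=0$. The range of $E_B(F)$ is non-zero because $\|B\|=1$. It reduces $B$ and $A^2$, hence also $A$, and $A=|B|$ on it. This is a contradiction.

\medskip
\noindent\underline{Step 2}:\\
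We now know that $T^*T=B^2$, which is the situation of \cite{FI}. We include the short remaining argument. For real $\lambda$ we have $(T-\lambda)^*(T-\lambda)=(B-\lambda)^2$. If $I$ is an interval of length at most $\delta$ and $\lambda\in I$, then
\[
\|(T-B)E_B(I)\|\le\|(T-\lambda)E_B(I)\|+\|(B-\lambda)E_B(I)\|\le2\delta.
\]
Lemma \ref{LemSum} yields $\|T-B\|^2=O(\delta)$, and so $T=B$. \done

\begin{thebibliography}{9}

\bibitem{An} T. Ando, Operators with a norm condition, \textit{Acta Sci. Math. (Szeged)} 33 (1972), 169--178.

\bibitem{Br} L. G. Brown, Convergence of functions of self-adjoint operators and applications, \textit{Publ. Mat.} 60 (2016), 551--564.

\bibitem{FI} C. K. Fong and V. I. Istr\u{a}\c{t}escu, Some characterizations of Hermitian operators and related classes of operators. I, \textit{Proc. Amer. Math. Soc.} 76 (1979), 107--112.

\bibitem{FT} C. K. Fong and S. K. Tsui, A note on positive operators, \textit{J. Operator Theory} 5 (1981), 73--76.

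\bibitem{Ha1} T. Hayashi, A note on Jensen inequality for self-adjoint operators, arXiv:0904.2428 (2009).

\bibitem{Ha2} T. Hayashi, A note on the Jensen inequality for self-adjoint operators. II, preprint.

\bibitem{Sc} M. Scherer, The Hyperrigidity Conjecture for compact convex sets in $\mathbb{R}^2$, \textit{J. Funct. Anal.} 291 (2026), 111602.

\end{thebibliography}

\end{document}
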